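# A short proof of blow-up suppression by Couette flow in the 3D Patlak–Keller–Segel–Navier–Stokes system, for arbitrary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Wang and Wang proved that a strong Couette flow $(Ay,0,0)$ prevents blow-up in the Patlak–Keller–Segel–Navier–Stokes system on $\mathbb T\times\mathbb R\times\mathbb T$. They assume that the mass is less than $24\pi^2/5$, and that the velocity perturbation and one component of the density are $O(A^{-\epsilon_0})$ with $\epsilon_0>1/3$. We give a short, self-contained proof, based on one weighted energy estimate in Fourier space. The argument also reaches the endpoint $\epsilon_0=1/3$ with a small constant, and needs smallness of the velocity only in $H^1$. An additional one-dimensional lemma removes the mass restriction.

## 1. Introduction

Let $\Omega=\mathbb T\times\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let
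$$\mathcal L=\partial_t+Ay\partial_x-\Delta .$$
The cell density $n$, the chemoattractant $c$ and the perturbation $u$ of the Couette flow $(Ay,0,0)$ satisfy
$$
\begin{aligned}
&\mathcal Ln+\nabla\cdot\big(n(u+\nabla c)\big)=0, && c=(1-\Delta)^{-1}n,\\
&\mathcal Lu+Au_2e_1+u\cdot\nabla u+\nabla P=ne_2, && \nabla\cdot u=0 .
\end{aligned}\tag{1}
$$
This is the system of [5], before the rescaling of time made there. Throughout, $0\le n_{\rm in}\in H^2\cap L^1$, the field $u_{\rm in}\in H^2$ is divergence free, and $M=\int_\Omega n_{\rm in}$.

Write $f_0$ for the average of $f$ in $x$ and $\bar f$ for its average in $(x,z)$. Put
$$f_{\neq}=f-f_0,\qquad \tilde f=f_0-\bar f .$$
In [5], $\bar f$ and $\tilde f$ are denoted $f_{(0,0)}$ and $f_{(0,\neq)}$.

### Previous results

Suppression of chemotactic blow-up by a prescribed flow was proved by Kiselev and Xu [8] for mixing flows, and by Bedrossian and He [2] for shear flows. Zeng, Zhang and Zi [11] treated the coupled system near Couette flow in two dimensions. For (1), the best result I know of is the following.

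**Theorem A** (Cui–Wang–Wang [5, Theorem 1.2]). *Fix $\epsilon_0>1/3$ and $C_*>0$. Suppose that*
$$M<\tfrac{24}{5}\pi^2,\qquad \|u_{\rm in}\|_{H^2}+\|\tilde n_{\rm in}\|_{L^2}\le C_*A^{-\epsilon_0}.$$
*If $A$ is sufficiently large in terms of $\|n_{\rm in}\|_{H^2\cap L^1}$ and $\|u_{\rm in}\|_{H^2}$, then the solution of (1) is global.*

Theorem 1.1 of [5] is the special case in which $n_{\rm in}$ does not depend on $z$. Later, Cui, Wang, Wang and Wei [6] found the sharp mass threshold $16\pi^2$ for a different problem, posed on $\mathbb T^3$ with force $ne_1$ and without smallness of $\tilde n_{\rm in}$. Both proofs rest on the quasilinear theory that Wei and Zhang [10] developed for the 3D Couette flow.

### The result

**Theorem 1.** *For every $K\ge1$ there are $\delta,A_0,B>0$, depending only on $K$, with the following property. If $A\ge A_0$ and*
$$\|n_{\rm in}\|_{L^1}+\|n_{\rm in}\|_{L^2}\le K,\qquad \|u_{\rm in}\|_{H^1}+\|\tilde n_{\rm in}\|_{L^2}\le\delta A^{-1/3},$$
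*then (1) has a unique global solution $(n,u)\in C([0,\infty);H^2)$, and $\sup_t\|n(t)\|_{L^2}\le B$.*

Since $C_*A^{-\epsilon_0}\le\delta A^{-1/3}$ for large $A$, Theorem 1 contains Theorem A. It also shows that there is no mass threshold under the smallness hypotheses of Theorem A; compare [5, Remark 1.2]. This does not conflict with [6], where the data that blow up are concentrated in both $y$ and $z$.

The main novelty is the proof. The argument in [5] uses five coupled energy functionals, two exponential time weights, Moser iteration, a solution-dependent good unknown with a further decomposition, and space-time estimates imported from [10]. None of these is needed here. We use only Sobolev inequalities, Gronwall's lemma and standard linear parabolic theory. Sections 2–4 prove Theorem 1 for $M\le8\pi^2$, which already covers Theorem A. Section 5 is needed only for larger masses.

There are two ideas.

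1. The lift-up effect turns a velocity of size $\delta A^{-1/3}$ into a streak $U(t,y,z)e_1$ of size $\delta A^{2/3}$. This is below the enhanced dissipation rate $A^{2/3}$. We exhibit a fixed Fourier norm that decreases at this rate under the linearized Couette dynamics, and in which the streak costs only $O(\|U\|_{H^3})$. The streak is then a plain perturbation.

2. The linear coupling between $\tilde n$ and the fluid does not have to be absorbed by the dissipation. That absorption is the source of the constant $24\pi^2/5$. A power of the coupling coefficient is integrable in time, so Gronwall's lemma suffices.

Several ingredients come from earlier work. The arctangent factors in our weights are the ghost multipliers of [1, 3], written in time-independent form as in [7]. The one-sided factor $\mu$ is a variant of the stretching multiplier of [1]. Splitting off the lift-up part of $u_{1,0}$ follows [4, 5], and estimating $\tilde n$ through an inverse elliptic operator follows [5]. Section 5 uses a shifted entropy in the spirit of Nagai [9].

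## 2. Preliminaries

Set $N=A^{1/3}\ge1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, $\mathbb P$ for the Leray projector, and $C$ for absolute constants. The Fourier variable is $\xi=(k,\eta,l)\in\mathbb Z\times\mathbb R\times\mathbb Z$, and
$$h=(k^2+l^2)^{1/2}.$$
Integrals over frequencies include sums over the discrete variables.

We use three facts freely. If $\bar f=0$, then $\|f\|\le\|\nabla f\|$. If $f_0=0$, then $\|f\|\le\|\partial_xf\|$. A divergence-free $u\in L^2$ has $\bar u_2=0$.

On a time interval $[0,T]$, define
$$\|f\|_{Y^s}=\|f\|_{L^\infty H^s}+\|\nabla f\|_{L^2H^s},\qquad Y=Y^0,\qquad \|f\|_X=\|f\|_Y+N\|f\|_{L^2L^2}.$$
For vector fields, define
$$\|u\|_Z=\|\partial_xu\|_X+\|\partial_z(u_2,u_3)\|_X+N^{-1}\|u\|_{Y^1}.$$

We need three inequalities:
$$\|f\|_{L^2L^3}\le CN^{-1/2}\|f\|_X, \tag{2}$$
$$\|fg\|_{L^2L^2}^2\le C\|f\|_Y^2\,\|g\|_{L^2H^1}\big(\|g\|_{L^2H^1}+\|g\|_{L^\infty H^1}\big), \tag{3}$$
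$$\|f\|_{L^2L^\infty}\le CN^{-1/3}\|(\partial_x,\partial_z)f\|_X\qquad\text{if }f_0=0. \tag{4}$$
The first two follow from $\|g\|_{L^6}\le C\|g\|_{H^1}$ and $\|f\|_{L^3}^2\le C(\|f\|^2+\|f\|\|\nabla f\|)$. For the third, note that
$$\int_{k\ne0}h^{-2}|\xi|^{-4/3}\,d\xi=C\sum_{k\neq0,\,l}h^{-7/3}<\infty .$$
Hence
$$\|f\|_{L^\infty}\le C\big\|h|\xi|^{2/3}\hat f\big\|\le C\|h\hat f\|^{1/3}\big\|h|\xi|\hat f\big\|^{2/3},$$
and Hölder's inequality in time gives (4).

**Lemma 2 (local theory).** *System (1) has a unique maximal solution in $C([0,T^*);H^2)$. It lies in $L^2_{\rm loc}([0,T^*);H^3)$ and satisfies $n\ge0$ and $\int n=M$. If $T^*<\infty$, then*
$$\int_0^{T^*}\big(\|u\|_{H^2}^2+\|n\|_{H^1}^2\big)dt=\infty .$$

*Proof.* The substitution $x\mapsto x-Aty$ turns $\mathcal L$ into $\partial_t-\partial_x^2-(\partial_y-At\partial_x)^2-\partial_z^2$. So on bounded time intervals $\mathcal L$ obeys the usual heat estimates, with constants depending on $A$. The same substitution justifies the energy identities below, despite the unbounded coefficient $y$.

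After eliminating the pressure, the velocity equation reads
$$\mathcal Lu=-Au_2e_1+2A\nabla\Delta^{-1}\partial_xu_2+\mathbb P\big(ne_2-\nabla\cdot(u\otimes u)\big).$$
This equation implies $\mathcal L(\nabla\cdot u)=0$, so it preserves the constraint. Since $H^2$ is an algebra and $\|\nabla c\|_{H^2}\le C\|n\|_{H^1}$, the expressions for $\mathcal Ln$ and $\mathcal Lu$ are locally Lipschitz from $H^2$ to $H^1$. The contraction principle gives a unique solution for a time depending only on $A$ and the $H^2$ norm of the data.

The same product bounds show that $\mathcal H=\|n\|_{H^2}^2+\|u\|_{H^2}^2$ satisfies
$$\mathcal H'\le C_A\big(1+\|u\|_{H^2}^2+\|n\|_{H^1}^2\big)\mathcal H .$$
This gives the continuation criterion. The drift $u+\nabla c$ is bounded on compact time intervals, so testing with $\min(n,0)$ gives $n\geq0$. Testing with cutoffs $\chi(y/R)$ and letting $R\to\infty$ gives conservation of mass. ∎

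## 3. The linear estimate

**Proposition 3.** *There is an absolute constant $\kappa_0>0$ with the following property. Let $U(t,y,z)$ be real, with $\|U\|_{L^\infty H^3}\le\kappa_0N^2$. Let $g,u\in C([0,T];H^2)\cap L^2H^3$ and $F\in L^2L^2$ have zero average in $x$.*

*(i) If $(\mathcal L+U\partial_x)g=\nabla\cdot F$, then*
$$\|g\|_X\le C\big(\|g(0)\|+\|F\|_{L^2L^2}\big).$$

*(ii) If $\nabla\cdot u=0$ and*
$$(\mathcal L+U\partial_x)u+(Au_2+u\cdot\nabla U)e_1+\nabla P=F, \tag{5}$$
*then*
$$\|u\|_Z\le C\big(\|u(0)\|_{H^1}+\|F\|_{L^2L^2}\big).$$

*Proof.* **The weights.** For $k\ne0$, let $\sigma=\operatorname{sgn}k$ and $s_+=\max(s,0)$. Put
$$\Phi=\arctan\frac{\eta}{Nk},\qquad \Psi=\arctan\frac{\sigma\eta}{h},\qquad \mu=\big(h^2+(\sigma\eta)_+^2\big)^{1/2}.$$
The weights for $g$, $u_3$ and $u_2$ are, respectively,
$$m_0=e^{\Phi},\qquad m_3=\mu\, e^{\Phi+\Psi},\qquad m_2=\frac{|\xi|}{h}\,m_3 .$$
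Note that $|k|\le h\le\mu\le|\xi|$. Direct differentiation gives
$$k\partial_\eta\Psi=\frac{|k|h}{|\xi|^2},\qquad k\partial_\eta\log\mu=\frac{(k\eta)_+}{|\xi|^2},\qquad k\partial_\eta\log\frac{|\xi|}h=\frac{k\eta}{|\xi|^2}. \tag{6}$$
Also $Ak\partial_\eta\Phi=N^2\big(1+\eta^2/(Nk)^2\big)^{-1}\ge (N^2-\eta^2)_+$. Therefore
$$|\xi|^2+Ak\partial_\eta\Phi\ge\tfrac12\big(|\xi|^2+N^2\big). \tag{7}$$

Multiplication by $U$ shifts frequencies by $\zeta=(0,\zeta_2,\zeta_3)$ and leaves $k$ unchanged. Let a prime denote evaluation at $\xi'=\xi-\zeta$. As functions of $(\eta,l)$, the bounded functions $\Phi,\Psi$ are $|k|^{-1}$-Lipschitz, while $\mu,h,|\xi|$ are $1$-Lipschitz and at least $|k|$. Hence
$$\Big|\frac{m_0}{m_0'}-1\Big|+\Big|\frac{m_3}{m_3'}-1\Big|\le C\frac{|\zeta|}{|k|},\qquad \Big|\frac{|\xi|/h}{|\xi'|/h'}-1\Big|\le\frac{2|\zeta|}{h}. \tag{8}$$
It follows that each $m\in\{m_0,m_2,m_3\}$ satisfies
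$$|k|\,|m-m'|\le C|\zeta|\Big(1+\frac{|\zeta|}h\Big)m'. \tag{9}$$

**A convolution bound.** Define
$$\mathcal Tf(\xi)=\int|\zeta|\Big(1+\frac{|\zeta|}{h}\Big)|\hat U(\zeta)|\,|f(\xi-\zeta)|\,d\zeta .$$
We claim that
$$\|\mathcal Tf\|\le C\|U\|_{H^3}\|f\|\le C\kappa_0N^2\|f\|. \tag{10}$$
For the part without $1/h$, use Young's inequality and the two-dimensional bound $\||\zeta|\hat U\|_{L^1}\le C\|U\|_{H^3}$. For the other part, fix $(k,l)$. By Young's inequality in $\eta$ and Cauchy–Schwarz in $\zeta_3$, its $L^2_\eta$ norm is at most
$$h^{-1}\big\||\zeta|^2\hat U\big\|_{\ell^2_{\zeta_3}L^1_{\zeta_2}}\|f(k,\cdot,\cdot)\|\le Ch^{-1}\|U\|_{H^3}\|f(k,\cdot,\cdot)\| .$$
Squaring and summing, with $\sum_lh^{-2}\le C$, proves (10).

**The weighted energy inequality.** Suppose that $(\mathcal L+U\partial_x)g=S$, and let $m$ be one of the three weights. In Fourier variables, $\mathcal L=\partial_t-Ak\partial_\eta+|\xi|^2$. Multiply the transformed equation by $m^2\overline{\hat g}$, integrate, and take real parts.

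The operator $U\partial_x$ is skew-adjoint, so only its commutator with $m$ contributes. By (9), the Fourier transform of this commutator applied to $g$ is bounded pointwise by $C\mathcal T(m\hat g)$. Thus
$$\frac12\frac d{dt}\|m\hat g\|^2+\int\big(|\xi|^2+Ak\partial_\eta\log m\big)|m\hat g|^2\le C\kappa_0N^2\|m\hat g\|^2+\operatorname{Re}\int m^2\hat S\,\overline{\hat g}. \tag{11}$$

**Proof of (i).** Let $f=m_0\hat g$. By (7) and (11),
$$\frac d{dt}\|f\|^2+\big\||\xi|f\big\|^2+N^2\|f\|^2\le C\kappa_0N^2\|f\|^2+C\|F\|\,\big\||\xi|f\big\|. \tag{12}$$
For small $\kappa_0$, Young's inequality and integration in time give (i).

**Proof of (ii).** Taking the divergence of (5) gives $\Delta P=\nabla\cdot F-2\partial_x(Au_2+u\cdot\nabla U)$. So, for $j=2,3$,
$$(\mathcal L+U\partial_x)u_j=2A\,\partial_j\partial_x\Delta^{-1}u_2+2\,\partial_j\partial_x\Delta^{-1}(u\cdot\nabla U)+(\mathbb PF)_j .$$
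Let $f_j=m_j\hat u_j$ and $f=(f_2,f_3)$. We add the inequalities (11) for $j=2,3$, and check the three source terms to show that $f$ again satisfies (12).

*The Couette pressure.* Since $m_3/m_2=h/|\xi|$, the first source contributes at most
$$2A\frac{k\eta}{|\xi|^2}|f_2|^2+2A\frac{|kl|\,h}{|\xi|^3}|f_2||f_3|\le A\frac{(k\eta)_++k\eta}{|\xi|^2}|f_2|^2+A\frac{|k|h}{|\xi|^2}|f|^2$$
to the integrand. By (6), this is at most $\sum_jAk\partial_\eta(\log m_j-\Phi)|f_j|^2$. It is therefore absorbed by the left side of (11), leaving the coefficient in (7).

*The streak pressure.* For $j=2,3$, (8) gives
$$m_j\frac{|k\xi_j|}{|\xi|^2}\le m_3\frac{|k|}h\le C\Big(1+\frac{|\zeta|}h\Big)m_3' .$$
The product $u\cdot\nabla U$ involves only $u_2$ and $u_3$, and $m_3|(\hat u_2,\hat u_3)|\le|f|$. So the weighted second source is bounded pointwise by $C\mathcal Tf$. By (10), it contributes at most $C\kappa_0N^2\|f\|^2$.

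*The force.* If $\xi\cdot a=0$, then $|\xi||a_2|\le h|a|$, because the projection of $e_2$ onto $\xi^\perp$ has length $h/|\xi|$. Hence
$$|(m_2a_2,m_3a_3)|\le C|\xi||a| .$$
Taking $a=\widehat{\mathbb PF}$ bounds the third contribution by $C\|F\|\,\||\xi|f\|$. Taking $a=\hat u(0)$ gives $\|f(0)\|\le C\|u(0)\|_{H^1}$.

Thus (12) holds. Put $R=\|u(0)\|_{H^1}+\|F\|_{L^2L^2}$. We have $|\xi|\le Cm_2$, $h\le Cm_3$ and $\partial_xu_1=-\partial_yu_2-\partial_zu_3$. Integrating (12) therefore gives
$$\|\nabla u_2\|_X+\|\partial_zu_3\|_X+\|\partial_xu\|_X\le CR. \tag{13}$$
In particular, $\|\nabla u\|_{L^2L^2}\le\|\nabla\partial_xu\|_{L^2L^2}\le CR$.

It remains to bound $\|u\|_{Y^1}$. Test (5) with $-\Delta u$. Since $\|U\partial_xu\|+\|u\cdot\nabla U\|\le CN^2\|\partial_xu\|$, we obtain
$$\frac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le CN^3\big(\|\partial_xu\|+\|\nabla u_2\|\big)\|\nabla u\|+CN^4\|\partial_xu\|^2+C\|F\|^2 .$$
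By (13), the time integral of the right side is at most $CN^2R^2$. Hence $\|u\|_{Y^1}\le CNR$. ∎

## 4. Proof of Theorem 1

Let $(n,u)$ be the maximal solution. Define the streak $U(t,y,z)$ by
$$\partial_tU-\Delta U+u_0\cdot\nabla U=-Au_{2,0},\qquad U(0)=0. \tag{14}$$
This is a linear equation whose coefficient and source are continuous in $H^2$. So $U\in C([0,T];H^3)\cap L^2H^4$ for every $T<T^*$. Put
$$v=u_0-Ue_1,\qquad w=v+u_{\neq},\qquad b=w+\nabla c .$$
The fields $v$ and $w$ are divergence free, and $u_0$ may be replaced by $v$ in (14). System (1) becomes
$$(\mathcal L+U\partial_x)n=-\nabla\cdot(nb), \tag{15}$$
$$(\mathcal L+U\partial_x)u_{\neq}+(Au_{2,\neq}+u_{\neq}\cdot\nabla U)e_1+\nabla P_{\neq}=n_{\neq}e_2-(w\cdot\nabla w)_{\neq}, \tag{16}$$
$$\partial_tv-\Delta v+\nabla P_0=n_0e_2-(w\cdot\nabla w)_0 . \tag{17}$$

Assume that, on $[0,T]$ with $T<T^*$,
$$\|n\|_Y+\|n_{\neq}\|_X+N\|u_{\neq}\|_Z\le2B,\qquad N\|v\|_{Y^1}\le2\kappa. \tag{H}$$
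We shall improve $2B$ and $2\kappa$ to $B$ and $\kappa$. The constants are chosen in this order: an absolute $\kappa\le1$, then $B=B(K)\ge2K+3$, then $\delta\le1$, and finally $A_0$.

Constants in $\lesssim$ and $O(\cdot)$ may depend on $B$. Constants $C_K$ depend only on $K$, and not on $B$. No constant depends on $T$, $N$ or $\delta$.

From (H), the bound $\|\nabla c\|_{H^1}\le C\|n\|$ and (2), we get
$$
\begin{aligned}
&\|w\|_{Y^1}+\|b\|_{Y^1}\lesssim1,\\
&\|u_{\neq}\|_{L^2H^1}+\|b_{\neq}\|_{L^2H^1}+\|\nabla w\|_{L^2L^2}\lesssim N^{-1},\\
&\|n_{\neq}\|_{L^2L^3}+\|\nabla w\|_{L^2L^3}\lesssim N^{-1/2}.
\end{aligned}\tag{18}
$$

### Step 1. The streak

Since $\bar v_2=0$, we have $|\langle v_2,U\rangle|\le\|v_2\|\|\nabla U\|$ and $\|v_2\|_{L^2H^2}\le C\|v\|_{Y^1}$. Testing (14) with $U$ gives $\|U\|_Y\le CA\|v\|_{Y^1}$. Next,
$$\|v\cdot\nabla U\|_{H^2}\le C\|v\|\,\|\nabla U\|_{H^2}+C\|\nabla v\|_{H^1}\|U\|_{H^3}.$$
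The energy estimate for the heat equation therefore gives
$$\|\nabla U\|_{Y^2}\le C\|Av_2+v\cdot\nabla U\|_{L^2H^2}\le C\|v\|_{Y^1}\big(A+\|U\|_{Y^3}\big).$$
For a small absolute $\kappa$, it follows that
$$\|U\|_{Y^3}\le C\kappa N^2\le\kappa_0N^2. \tag{19}$$
So Proposition 3 applies.

### Step 2. Nonzero modes of the density

We have $(nb)_{\neq}=(n_{\neq}b)_{\neq}+n_0b_{\neq}$. By (18) and (3),
$$\|(nb)_{\neq}\|_{L^2L^2}\le\|n_{\neq}\|_{L^2L^3}\|b\|_{L^\infty L^6}+\|n_0b_{\neq}\|_{L^2L^2}\lesssim N^{-1/2}.$$
Proposition 3(i), applied to the nonzero modes of (15), gives
$$\|n_{\neq}\|_X\le CK+O(N^{-1/2}). \tag{20}$$

### Step 3. Nonzero modes of the velocity

Write $w\cdot\nabla w=w_1\partial_xu_{\neq}+\sum_{j=2,3}(u_{j,\neq}+v_j)\partial_jw$. By (H), (2), (4) and (18),
$$
\begin{aligned}
\|w\cdot\nabla w\|_{L^2L^2}&\le\|w\|_{L^\infty L^6}\|\partial_xu_{\neq}\|_{L^2L^3}+\|(u_2,u_3)_{\neq}\|_{L^2L^\infty}\|\nabla w\|_{L^\infty L^2}\\
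&\quad+\|v\|_{L^\infty L^6}\|\nabla w\|_{L^2L^3}\\
&\lesssim N^{-3/2}+N^{-4/3}+N^{-3/2}\lesssim N^{-4/3}.
\end{aligned}\tag{21}
$$
Proposition 3(ii), applied to (16), and then (20) give
$$N\|u_{\neq}\|_Z\le C\big(\delta+\|n_{\neq}\|_X\big)+O(N^{-1/3})\le CK+O(N^{-1/3}). \tag{22}$$

### Step 4. The small zero modes

Let $\psi=(-\Delta)^{-1}\tilde n$, and put
$$E^2=\|v\|^2+\|\nabla\psi\|^2,\qquad D^2=\|\nabla v\|^2+\|\tilde n\|^2 .$$
All frequencies of $\tilde n$ have $|l|\ge1$, so $\|\nabla\psi\|\le\min(E,D)$.

Test (15) with $\psi$ and (17) with $v$. Since $\bar v_2=0$, $\langle\bar n\bar b,\nabla\psi\rangle=0$ and $\langle v\cdot\nabla v,v\rangle=0$, we obtain
$$\frac12\frac{d}{dt}E^2+D^2\le\langle\tilde n,v_2\rangle+\langle n_0b_0-\bar n\bar b,\nabla\psi\rangle+\gamma E,$$
where $\gamma=\|n_{\neq}b_{\neq}\|+\|u_{\neq}\cdot\nabla u_{\neq}\|$. By (18) and Hölder's inequality in $L^2L^3\times L^2L^6$,
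$$\int_0^T\gamma\,dt\lesssim N^{-3/2}.$$

The first term on the right is at most $\|\tilde n\|\|\nabla v\|\le D^2/2$. For the second, write
$$n_0b_0-\bar n\bar b=\bar n\tilde b+\tilde n\bar b+\tilde n\tilde b,$$
and use $\|\tilde b\|_{H^1}\le CD$ and $\|\tilde n\|_{L^3}\le C\|\nabla n\|$. With $\alpha=\|\bar n\|_{L^\infty}+\|\bar b\|_{L^\infty}$, the second term is at most
$$
\begin{aligned}
C(\alpha+\|\nabla n\|)D\|\nabla\psi\|&\le C\alpha D^{3/2}E^{1/2}+C\|\nabla n\|DE\\
&\le\tfrac14D^2+C\big(\alpha^4+\|\nabla n\|^2\big)E^2 .
\end{aligned}
$$
The one-dimensional inequality $\|\bar f\|_{L^\infty}^2\le C\|f\|\|\nabla f\|$ gives
$$\int_0^T\big(\alpha^4+\|\nabla n\|^2\big)dt\le C\big(\|n\|_Y^4+\|b\|_Y^4+\|n\|_Y^2\big)\lesssim1 .$$
Since $E(0)\le\delta/N$, Gronwall's lemma yields
$$\|v\|_Y+\|\tilde n\|_{L^2L^2}\lesssim\delta N^{-1}+N^{-3/2}.$$

Now test (17) with $-\Delta v$. Again $\bar n$ drops out, so
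$$\|\nabla v\|_Y\le C\big(\delta N^{-1}+\|\tilde n\|_{L^2L^2}+\|w\cdot\nabla w\|_{L^2L^2}\big).$$
Together with (21), this proves
$$N\|v\|_{Y^1}+N\|\tilde n\|_{L^2L^2}\lesssim\delta+N^{-1/3}. \tag{23}$$

### Step 5. The full density

Test the first equation of (1) with $n$. The fluid drops out, and
$$\frac d{dt}\|n\|^2+2\|\nabla n\|^2=\int_\Omega n^2(n-c)=\int_\Omega n^2Qn,\qquad Q=1-(1-\Delta)^{-1}. \tag{24}$$
The operator $Q$ is an $L^2$ contraction that commutes with derivatives and averages.

Let $r=n-\bar n=\tilde n+n_{\neq}$. By (H) and (23), $\|r\|_{L^2L^2}\lesssim N^{-1}$. Terms linear in $r$ integrate to zero, so
$$\int_\Omega n^2Qn=\int_\Omega\bar n^2Q\bar n+\int_\Omega\big(2\bar n\,r\,Qr+r^2Qn\big).$$
Both $\|r\|_{L^4}$ and $\|Qr\|_{L^4}$ are at most $C\|r\|^{1/4}\|\nabla n\|^{3/4}$. The last integral is therefore bounded by $C\|n\|\|r\|^{1/2}\|\nabla n\|^{3/2}$, whose time integral is $O(N^{-1/2})$.

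For the one-dimensional term, we claim that
$$\int_0^t\!\!\int_\Omega\bar n^2Q\bar n\le\int_0^t\|\nabla n\|^2+C_K\qquad(0\le t\le T). \tag{25}$$

*Proof of (25) when $M\le8\pi^2$.* Let $G(y)=\frac12e^{-|y|}$, the kernel of $(1-\partial_y^2)^{-1}$. Regard $f=\bar n(t)$ as a function on $\mathbb R$. Then $f\ge0$ and $\int_{\mathbb R}f=M/(4\pi^2)\le2$. For $s>0$, Cauchy–Schwarz gives
$$|f(y+s)-f(y)|^2+|f(y-s)-f(y)|^2\le s\|f'\|_{L^2(\mathbb R)}^2 .$$
The kernel $G$ is even, with $\int G=1$ and $\int_0^\infty sG(s)\,ds=\frac12$. Hence
$$
\begin{aligned}
\int_{\mathbb R}f^2(f-G*f)&=\iint G(s)f(y)\,|f(y+s)-f(y)|^2\,ds\,dy\\
&\le\tfrac12\|f\|_{L^1(\mathbb R)}\|f'\|^2_{L^2(\mathbb R)}\le\|f'\|^2_{L^2(\mathbb R)} .
\end{aligned}
$$
This proves (25) with $C_K=0$. The case of larger mass is treated in Section 5.

Integrating (24) and using (25), we obtain
$$\|n\|_Y\le CK+C_K+O(N^{-1/4}). \tag{26}$$

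### Conclusion

By (20), (22) and (26),
$$\|n\|_Y+\|n_{\neq}\|_X+N\|u_{\neq}\|_Z\le C_K+O(N^{-1/3}).$$
Choose $B=\max(C_K+1,\,2K+3)$. Then choose $\delta$ small and $A_0$ large, so that the right side is at most $B$ and (23) gives $N\|v\|_{Y^1}\le\kappa$.

At $T=0$, the two quantities in (H) are at most $2K+3$ and $\delta$, and we may assume $\delta\le\kappa$. Both are continuous in $T$. So the improved bounds hold for every $T<T^*$.

Suppose that $T^*<\infty$. By (18) and (19), $u=Ue_1+w\in L^2(0,T^*;H^2)$. By (H), $n\in L^2(0,T^*;H^1)$. This contradicts Lemma 2, so $T^*=\infty$. ∎

Theorem A is now proved in full.

## 5. Arbitrary mass

It remains to prove (25) without a restriction on $M$, under (H) and the conclusions of Steps 1–4.

Put $f=\bar n$ and $\phi=\bar c=G*f$, and let primes denote $\partial_y$. Since $\bar b_2=\phi'$, averaging (15) gives
$$\partial_tf=(J-q)',\qquad J=f'-f\phi',\qquad q=\overline{n(b_2-\bar b_2)}.$$
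By (18) and (23), $\|b-\bar b\|_{L^2H^1}\lesssim N^{-1}$. Then (3) gives $\|q\|_{L^2L^2}\lesssim N^{-1/2}$. We may therefore assume $\|q\|_{L^2L^2}\le1$, by taking $A_0$ large.

From now on all norms are on $\mathbb R$. We have
$$\|f\|_{L^1}\le K,\qquad\|f(0)\|\le K,\qquad 0\le\phi\le K/2,\qquad\|\phi'\|\le\min\big(K/2,\|f'\|\big).$$
For $0\le g\in H^1\cap L^1$, integrating $(g^{3/2})'$ from both ends of the line gives
$$\|g\|_{L^\infty}^3\le\|g\|_{L^1}\|g'\|^2. \tag{27}$$

**The flux controls $\phi'$.** With $\Gamma=6K^3e^{3K/2}$, we claim that
$$\|\phi'\|^2\le\Gamma\,\frac{\|J\|^2}{1+\|f\|_{L^\infty}}. \tag{28}$$

If $\|f\|_{L^\infty}\le\frac12$, then $\|\phi'\|\le\|f'\|\le\|J\|+\frac12\|\phi'\|$. So $\|\phi'\|\le2\|J\|$, and (28) follows.

If $\|f\|_{L^\infty}>\frac12$, apply (27) to $g=fe^{-\phi}$, for which $g'=e^{-\phi}J$. This gives $\|f\|_{L^\infty}^3\le Ke^{3K/2}\|J\|^2$. The right side of (28) is then at least
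$$6K^2\frac{\|f\|_{L^\infty}^3}{1+\|f\|_{L^\infty}}\ge\frac{K^2}2\ge\|\phi'\|^2 .$$

**A shifted free energy.** Let $a=1/(6\Gamma)$ and
$$\mathcal F=\int_{\mathbb R}\Big[(f+a)\log\Big(1+\frac fa\Big)-f-\frac12f\phi\Big]dy .$$
For $s\ge0$ we have $0\le(s+a)\log(1+s/a)-s\le s^2/(2a)$. Hence $\mathcal F\ge-K^2/4$ and $\mathcal F(0)\le K^2/(2a)$. By Young's inequality and (28),
$$
\begin{aligned}
\frac{d\mathcal F}{dt}&=-\int\frac{(J-q)(J-a\phi')}{f+a}\\
&\le-\frac12\int\frac{J^2}{f+a}+\frac{3a}2\|\phi'\|^2+\frac3{2a}\|q\|^2\\
&\le-\frac1{4\Gamma}\|\phi'\|^2+9\Gamma\|q\|^2 .
\end{aligned}
$$
Therefore $\int_0^T\|\phi'\|^2dt\le C_K$.

Finally, $f-\phi=-\phi''$. Integration by parts, (27) and Young's inequality give
$$\int_{\mathbb R}f^2(f-\phi)=2\int_{\mathbb R} ff'\phi'\le2K^{1/3}\|f'\|^{5/3}\|\phi'\|\le\|f'\|^2+C_K\|\phi'\|^6 .$$
Since $\|\phi'\|\le K/2$, the time integral of the last term is at most $C_K$. Integrating in $t$, $x$ and $z$ gives (25). This completes the proof of Theorem 1. ∎
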